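\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[top=1.3in,bottom=1.3in,left=1in,right=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Question}[Definition]{Question}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bfx}{\boldsymbol{x}}
\newcommand{\bfb}{\mathbf{b}}
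\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\frakd}{\mathfrak{d}}
\newcommand{\frakL}{\mathfrak{L}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\mi}{\mathfrak{mult}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Par}{\mathrm{par}}
\newcommand{\fs}{\mathrm{fs}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Ladj}{\mathscr{L}^{\mathrm{adj}}}
\newcommand{\Ldiv}{\mathscr{L}^{\mathrm{div}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fitt}{Fitt}

\title{The pairing on the cuspidal eigenvariety for $\mathrm{GSp}_{2g}$ in arbitrary weight and the ramification locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\paragraph{Abstract.} We study Wu's pairing on the cuspidal eigenvariety for $\GSp_{2g}$ over the whole adic weight space. We prove that it is non-degenerate, in every finite slope, at all weights of characteristic $p$ and at all weights off the Shapovalov hypersurfaces. On these hypersurfaces, when the cohomology lies in the middle degree, we compute its determinant in terms of companion points. As an application, the pairing detects the ramification of the weight map at every non-critical point of the flat locus, and recovers the different at the smooth ones. Wu's criterion concerned good classical points of small slope; we also show that good points do not exist.
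}

\tableofcontents

\section{Introduction}
\subsection{Overview}
W. Kim \cite{Kim} found that Poincar\'e duality on modular curves interpolates to a pairing over the cuspidal eigencurve, and that this pairing sees where the weight map ramifies. J. Bella\"iche \cite[Chapter 9]{Bel} attached an \textit{adjoint $L$-ideal} to the pairing. He proved that its zeros are the ramification points, both among classical points and among points of non-algebraic weight. There are analogues for Bianchi forms \cite{LW} and for classical points of Hilbert eigenvarieties \cite{BBL}. The latter paper leaves open what happens at non-algebraic weights.

For $\GSp_{2g}$, motivated by \cite[Open Problem 1]{AIP}, J.-F. Wu \cite{Wu} constructed a cuspidal eigenvariety $\wt:\calE_0\to\calW$ from the overconvergent parabolic cohomology $H_{\Par}(X,D_\kappa)$ of a Siegel variety $X$. It includes the locus $p=0$, and it carries a pairing and an adjoint $L$-ideal $\Ladj$. According to \cite[Theorem 1.1.2]{Wu}, this ideal detects ramification at those points of the flat locus $\calE_0^{\mathrm{fl}}$ which have dominant algebraic weight, have small slope, and are \textit{good}. Goodness requires the parabolic cohomology to be free of rank one over $\calE_0$. Two problems were left open.

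\begin{Question}[{\cite[\S1.2]{Wu}}]\label{Q}
Is the pairing non-degenerate at non-classical weights? Are there any good points?
\end{Question}

We answer both, and prove a ramification criterion that needs neither goodness nor classicality. Some notation is required. For a weight $\kappa$ of characteristic $0$ and a positive root $\alpha$, put
\[
n_\alpha(\kappa)=\langle d\kappa+\rho,\alpha^\vee\rangle,\qquad
S(\kappa)=\{\alpha>0: n_\alpha(\kappa)\in\Z_{>0}\},\qquad
h(\kappa)=\min_{\alpha\in S(\kappa)}n_\alpha(\kappa)\hgt(\alpha).
\]
If $d\kappa=(k_1,\dots,k_g)$ and $l_i=k_i+g+1-i$, the numbers $n_\alpha(\kappa)$ are the $l_i$ and the $l_i\pm l_j$ with $i<j$. The loci $n_\alpha=n$, for $n\in\Z_{>0}$, are the \textit{Shapovalov hypersurfaces}. We set $h(\kappa)=\infty$ if $S(\kappa)=\emptyset$ or if $\kappa$ has characteristic $p$.

Let $Q_\kappa$ be the quotient of the distribution module $D_\kappa$ by the radical of its pairing. For dominant algebraic $\kappa$ this is the algebraic representation of weight $\kappa$. A point $\bfx$ of weight $\kappa$ is \textit{non-critical} if $D_\kappa\to Q_\kappa$ induces isomorphisms on the $\bfx$-parts of cohomology with and without compact supports. Besides $\Ladj$ we use its divisorial version $\Ldiv$. It is built from the same pairing, by saturating the parabolic cohomology in one argument and discarding components of codimension at least two (Definition \ref{Def: ideals}).

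\begin{Theorem}\label{Main}
Let $g\geq1$, let $p$ be an odd prime and let $N>3$ be prime to $p$. Let $X$ be the Siegel variety of tame level $\Gamma(N)$ and strict Iwahori level at $p$, of dimension $d=g(g+1)/2$. Let $\bfx\in\calE_0$ have weight $\kappa$.
\begin{enumerate}
\item If the slope of $\bfx$ is less than $h(\kappa)$, then $\bfx$ is non-critical. In particular, all points with $p=0$ and all points with $S(\kappa)=\emptyset$ are non-critical. If $\bfx$ is non-critical, the pairing on $H_{\Par}(X,D_\kappa)_{\bfx}$ is non-degenerate. (see Theorem \ref{Thm: control})

\item For every non-critical $\bfx\in\calE_0^{\mathrm{fl}}$,
\[
\Ldiv\text{ vanishes at }\bfx\iff\wt\text{ is ramified at }\bfx.
\]
If $\bfx$ is also smooth, then $\Ldiv_{\bfx}$ is generated by one function $L^{\mathrm{adj}}$ and equals $\Fitt_0(\Omega^1_{\calE_0/\calW})_{\bfx}$. Hence $\ord_{\bfx}L^{\mathrm{adj}}$ is the order $e(\bfx)$ of this Fitting ideal. (see Theorem \ref{Thm: ramification})

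\item Suppose that $p\neq0$ at $\bfx$, and that $H^t_c(X,D_\kappa)_{\bfx}=H^t(X,D_\kappa)_{\bfx}=0$ for $t\neq d$. Then the determinant of the pairing $H^d_c\times H^d\to\mathscr{O}_{\calW}$ near $\bfx$ is a unit times
\[
\prod_{\alpha\in S(\kappa)}\big(n_\alpha-n_\alpha(\kappa)\big)^{m_\alpha(\bfx)},
\]
where $m_\alpha(\bfx)$ is the Euler--Poincar\'e multiplicity of $\bfx$ in the companion weight $\kappa\alpha^{-n_\alpha(\kappa)}$. (see Theorem \ref{Thm: determinant} and Corollary \ref{Cor: critical})

\item Suppose that $p>2g$ and that $\bfx$ is residually generic. Then, with no condition on weight, slope or flatness,
\[
\Ladj\text{ does not vanish at }\bfx\iff\wt\text{ is \'etale at }\bfx\text{ and }H_{\Par}(X,Q_\kappa)_{\bfx}\neq0.
\]
In particular, if $\bfx$ is classical, of any slope, then $\Ladj$ vanishes at $\bfx$ exactly when $\wt$ is ramified at $\bfx$. (see Theorem \ref{Thm: pointwise} and Proposition \ref{Prop: generic})

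\item There is no good point on $\calE_0$. (see Theorem \ref{Thm: no good})
\end{enumerate}
\end{Theorem}

\subsection{Some remarks}
We compare the theorem with earlier work.
\begin{enumerate}
\item By part (5), the hypotheses of \cite[Theorem 1.1.2(3),(4)]{Wu} are never met. Part (2) replaces those statements. For $g=1$ and $p\neq0$, with the cohomology cut into sign eigenspaces, results of the type (1)--(4) are due to Bella\"iche \cite[\S9.4]{Bel}. As far as we know, the statements at $p=0$ are new even for $g=1$.

\item We do not compute the pairing on all distributions. A spectral radius estimate shows that only its restriction to the finite slope vectors of one torus element matters. These vectors form a Verma module in characteristic $0$ and a line in characteristic $p$. The estimate is a variant of the one behind the control theorems of \cite{AS,Urb,Han}, and for dominant $k$ we recover the usual bound $h(k)=1+\min(k_1-k_2,\dots,k_{g-1}-k_g,k_g)$. On the Verma module we use Shapovalov's determinant \cite{Sha} and the first step of Jantzen's filtration. The maps between companion weights are those of the locally analytic BGG resolution \cite{Jon,Urb}. The formalism of $L$-ideals is Bella\"iche's.
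\end{enumerate}
The following points are not settled here.
\begin{enumerate}\setcounter{enumi}{2}
\item We do not know whether (4) holds without its hypotheses. They are used only for the vanishing of $H^t_c$ for $t>d$, which we take from the preprint \cite{YZ}. The implication $\Rightarrow$ is unconditional, and the other four parts do not use \cite{YZ}.
\item As in \cite{Wu}, the function $L^{\mathrm{adj}}$ is not compared with complex adjoint $L$-values.
\end{enumerate}

\paragraph{Outline of the paper.} Section 2 determines the finite slope part of the radical of the pairing on distributions. Section 3 passes to cohomology and proves (1) and (3). Section 4 proves (2), (4) and (5).

\paragraph{Notations and conventions.}
\begin{itemize}
\item A \textit{point} of $\calW$ or $\calE_0$ is one given by a maximal ideal of an open affinoid. Its residue field is a local field, of characteristic $0$ or $p$ \cite[Appendix A]{JN}. It is \textit{smooth} if its local ring is regular.
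\item $L$ denotes such a local field. In characteristic $0$, slopes are normalised by $v(p)=1$.
\item $\rho$ is half the sum of the positive roots, $\hgt$ is the height, and $\mathcal{P}$ is Kostant's partition function.
\item $H_?$ stands for $H$ or $H_c$, and $H_{\Par}$ is the image of $\iota:H_c\to H$. When no degree is shown, we sum over all degrees.
\end{itemize}

\section{Analytic distributions}
\subsection{Algebraic and \texorpdfstring{$p$}{p}-adic groups}
Let $G=\GSp_{2g}$ be defined by the matrix $J=\left(\begin{smallmatrix}&-\breve1\\\breve1&\end{smallmatrix}\right)$, where $\breve1$ is the anti-diagonal $g\times g$ matrix of ones, and let $\varsigma$ be the similitude character. Let $T$ be the diagonal torus and $U$, $\overline U$ the upper and lower unipotent subgroups. The strict Iwahori subgroup $I\subset G(\Z_p)$ consists of the $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $c\equiv0$ and $a,d$ diagonal modulo $p$. We have $I=\overline U_1T(\Z_p)U^+$, where $\overline U_1$ is the kernel of reduction on $\overline U(\Z_p)$ and $U^+=I\cap U(\Z_p)$. Put
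\[
u_0=\diag(1_g,p1_g),\quad u_i=\diag(1_{g-i},p1_{2i},p^21_{g-i})\ \ (0<i<g),\quad u=\prod_iu_i=\diag(1,p,\dots,p^{2g-1}).
\]
Thus $\alpha(u)=p^{-\hgt\alpha}$. Let $\Sigma$ be the monoid generated by the $u_i$. The Iwahori decomposition gives $ItI\cdot It'I=Itt'I$ for $t,t'\in\Sigma$. So $\Delta=I\Sigma I$ is a monoid, and it preserves $Y=\overline U_1T(\Q_p)U(\Q_p)$ under left multiplication.

The anti-involution $\gamma^\sharp=u_0\,{}^t\gamma\,u_0^{-1}$ fixes $T$ pointwise and exchanges $\overline U_1$ and $U^+$. It therefore preserves $I$ and $\Delta$.

\subsection{Analytic distributions}
Let $R$ be a noetherian Banach--Tate $\Z_p$-algebra and $\lambda:T(\Q_p)\to R^\times$ a continuous character, with the norm of $R$ adapted to $\lambda$. A weight $\kappa=(\kappa_1,\dots,\kappa_g):(\Z_p^\times)^g\to R^\times$ is regarded as the character $\diag(t_1,\dots,t_{2g})\mapsto\prod_{i\leq g}\kappa_i(t_ip^{-v(t_i)})$.

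Order the positive roots. For each of them let $y_\alpha$ be a topological generator of the root subgroup of $-\alpha$ in $\overline U_1$. Write $b_\alpha=y_\alpha-1$ and $\bfb^j=\prod b_\alpha^{j_\alpha}$. For $r<1$ close to $1$, let $D_\lambda$ be the Banach algebra
\[
\Big\{\sum_jc_j\bfb^j: c_j\in R,\ |c_j|r^{|j|}\to0\Big\},\qquad\Big\|\sum_jc_j\bfb^j\Big\|_r=\sup_j|c_j|r^{|j|}.
\]
For $\gamma=ytn\in Y$ with $y=\prod y_\alpha^{a_\alpha}$, the Dirac distribution is $\bfd_\gamma=\lambda(t)\prod(1+b_\alpha)^{a_\alpha}$. These span a dense submodule. By \cite[\S3.3]{JN} there is $r_0<1$ such that, for $r\geq r_0$, the rule $\delta\bfd_\gamma=\bfd_{\delta\gamma}$ defines an action of $\Delta$ by bounded operators, in which $I$ acts by isometries and $u$ is compact. For $\lambda=\kappa$ this is the module $D^r_\kappa$ of \cite{Wu}. Its finite slope cohomology is independent of $r$ and agrees with that of $D_\kappa^\dagger=\varprojlim_rD^r_\kappa$. We always take $r\geq r_0^{1/2}$.

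\begin{Definition}
A \textbf{Banach $\Delta$-module} is an $L$-Banach space $W$ on which $\Delta$ acts by bounded operators, such that $I$ acts continuously and by isometries, and $u$ is compact. We write $W^{\fs}$ for the union over $h$ of the slope $\leq h$ parts of $W$ for $u$.
\end{Definition}

Closed submodules and the corresponding quotients are again Banach $\Delta$-modules, and $W\mapsto W^{\fs}$ is exact.

Suppose that $R=L$ has characteristic $0$. Then $\gamma\mapsto\bfd_\gamma$ is locally analytic, and differentiating at $1$ gives a map $Z\mapsto Z\bfd_1$ from $U(\mathfrak g)$ to $D_\lambda$. It factors through the Verma module $\mathsf M_\lambda$ of highest weight $d\lambda$. It sends a Poincar\'e--Birkhoff--Witt basis of $\mathsf M_\lambda$ to the linearly independent elements $\bfz^j=\prod\log(1+b_\alpha)^{j_\alpha}$. We may thus view $\mathsf M_\lambda$ inside $D_\lambda$. For $b=tn\in\Delta\cap TU$ we have $b\bfd_\gamma=\lambda(t)\bfd_{b\gamma b^{-1}}$, so
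\begin{equation}\label{eq: Borel}
b\cdot Z\bfd_1=\lambda(t)\,(\mathrm{Ad}(b)Z)\bfd_1.
\end{equation}

\begin{Lemma}\label{Lem: fs}
If $L$ has characteristic $p$, then $D_\lambda^{\fs}=L\bfd_1$. If $L$ has characteristic $0$, then $D_\lambda^{\fs}=\mathsf M_\lambda$, and $u$ acts on the weight space $d\lambda-\nu$ by $\lambda(u)p^{\hgt\nu}$.
\end{Lemma}
\begin{proof}
After rescaling $u$ we may assume $\lambda(u)=1$. Then
\[
u^n\bfb^j=\prod_\alpha\big((1+b_\alpha)^{p^{n\hgt\alpha}}-1\big)^{j_\alpha}.
\]
Put $\hgt j=\sum j_\alpha\hgt\alpha$, and let $F^h$ be the closed span of the $\bfb^j$ with $\hgt j\geq h$. It is stable under $u$.

In characteristic $p$ we have $(1+b)^{p^m}-1=b^{p^m}$, so $u^n$ has norm at most $r^{p^n-1}$ on $F^1$. Hence $u$ has no non-zero eigenvalue on $F^1$, while $D_\lambda=L\bfd_1\oplus F^1$.

In characteristic $0$, the bound $|\binom{p^m}{i}|\leq|p^m/i|$ gives $C\geq1$ with $\|(1+b)^{p^m}-1\|_r\leq C|p|^mr$ for all $m$. So for large $n$ the norm of $u^n$ on $F^h$ is at most $(C|p|^n)^h$, and all slopes on $F^h$ are at least $h$. Moreover $u\bfz^j=p^{\hgt j}\bfz^j$ and $\bfz^j\equiv\bfb^j$ modulo $F^{\hgt j+1}$. Thus $D_\lambda=\bigoplus_{\hgt j<h}L\bfz^j\oplus F^h$ for every $h$, and the claim follows.
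\end{proof}

\subsection{The radical of the pairing}
Define $e_\lambda(\bar ntn)=\lambda(t)$ on the big cell $\overline UTU$. A bilinear form on a $\Delta$-module is \textit{contravariant} if $(\delta a,b)=(a,\delta^\sharp b)$ for all $\delta\in\Delta$. The next statement recalls the pairing of \cite[\S2.3]{Wu}.

\begin{Proposition}
There is a unique bounded $R$-bilinear form on $D_\lambda$ with $(\bfd_{\gamma_1},\bfd_{\gamma_2})=e_\lambda(\gamma_2^\sharp\gamma_1)$. It is symmetric and contravariant.
\end{Proposition}
\begin{proof}
The formula defines a symmetric contravariant form on the span of the Dirac distributions, and $(\mu,\bfd_1)$ is the constant coefficient of $\mu$. For $y\in\overline U_1$ we get $|(\mu,\bfd_y)|=|(y^\sharp\mu,\bfd_1)|\leq\|\mu\|_{r_0}$. By symmetry $|(\bfb^i,\bfb^j)|\leq r_0^{\max(|i|,|j|)}\leq r^{|i|+|j|}$. These values therefore define a bounded form. It satisfies the formula when the coordinates $a_\alpha$ are non-negative integers, hence always by continuity.
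\end{proof}

Over a field $L$, let $K_\lambda\subset D_\lambda$ be the radical of this form and put $Q_\lambda=D_\lambda/K_\lambda$. Both are Banach $\Delta$-modules.

\begin{Remark}\label{Rem: algebraic}
The module $K_\lambda$ is the annihilator of the functions $y\mapsto e_\lambda(ny)$ with $n\in U^+$. If $\lambda=k$ is dominant algebraic, these functions span the algebraic induction of $k$, because that representation is irreducible and $\overline UTU^+$ is Zariski dense in $G$. So $Q_k$ is the irreducible algebraic representation $V_k$ of highest weight $k$, with the usual rescaling of the $u_i$.
\end{Remark}

In characteristic $0$, differentiation gives $(Z_1\bfd_1,Z_2\bfd_1)=(Z_2^\sharp Z_1e_\lambda)(1)$. So the restriction of the form to $\mathsf M_\lambda$ is the Shapovalov form, up to a power of $p$ on each weight space. We use the following classical facts \cite{Sha}, \cite[\S\S3.14--3.15, 4.6, 5.8]{Hum}. Distinct weight spaces are orthogonal. The radical is the maximal proper submodule $\mathsf N_\lambda$. The determinant on the weight space $d\lambda-\nu$ is a non-zero constant times
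\begin{equation}\label{eq: Shapovalov}
\prod_{\alpha>0}\prod_{n\geq1}\big(n_\alpha(\lambda)-n\big)^{\mathcal P(\nu-n\alpha)}.
\end{equation}
Finally, if $n_\alpha(\lambda)=n\in\Z_{>0}$, then $\mathsf M_\lambda$ contains a Verma module of highest weight $d\lambda-n\alpha$.

\begin{Proposition}\label{Prop: radical}
Let $\kappa$ be an $L$-valued weight. Then $K_\kappa^{\fs}=0$ in characteristic $p$, and $K_\kappa^{\fs}=\mathsf N_\kappa$ in characteristic $0$. In both cases all slopes of $u$ on $K_\kappa^{\fs}$ are at least $h(\kappa)$.
\end{Proposition}
\begin{proof}
We have $K_\kappa^{\fs}=K_\kappa\cap D_\kappa^{\fs}$. In characteristic $p$ this is zero, by Lemma \ref{Lem: fs} and $(\bfd_1,\bfd_1)=1$. In characteristic $0$ it is contained in $\mathsf N_\kappa$. Conversely, by \eqref{eq: Borel} the group $U^+$ acts on $\mathsf M_\kappa$ by exponentiating its Lie algebra, so it preserves $\mathsf N_\kappa$. Hence $(\mu,\bfd_y)=(y^\sharp\mu,\bfd_1)=0$ for $\mu\in\mathsf N_\kappa$ and $y\in\overline U_1$, that is, $\mu\in K_\kappa$. By \eqref{eq: Shapovalov}, the weight $d\kappa-\nu$ occurs in $\mathsf N_\kappa$ only if $\nu\geq n_\alpha(\kappa)\alpha$ for some $\alpha\in S(\kappa)$. In that case $\hgt\nu\geq h(\kappa)$.
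\end{proof}

We also need the structure at a general point of a Shapovalov hypersurface. Let $\kappa$ have characteristic $0$, and assume
\begin{equation}\label{eq: general}
n_\alpha(\kappa)=n\in\Z_{>0},\qquad n_{\alpha'}(\kappa)\notin\Z\ \text{ for all positive roots }\alpha'\neq\alpha.
\end{equation}
Let $\tilde\kappa$ be a lift of $\kappa$ to $L[\varepsilon]/\varepsilon^2$ with $n_\alpha(\tilde\kappa)=n+\varepsilon$, and let $\widetilde K\subset D_{\tilde\kappa}$ be the preimage of $K_\kappa$. For $a,b\in\widetilde K$, the value $(a,b)$ lies in $\varepsilon L$ and depends only on the reductions $\bar a,\bar b$. So $(a,b)=\varepsilon(\bar a,\bar b)'$ for a bounded symmetric contravariant form $(\cdot,\cdot)'$ on $K_\kappa$.

\begin{Lemma}\label{Lem: general}
Assume \eqref{eq: general}. Then $(\cdot,\cdot)'$ is non-degenerate on $K_\kappa^{\fs}$. Moreover there is a morphism $\Theta:D_{\kappa\alpha^{-n}}\to K_\kappa$ of Banach $\Delta$-modules which is bijective on finite slope parts.
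\end{Lemma}
\begin{proof}
Consider the line through $d\kappa$ in the direction given by $\tilde\kappa$. Along it, \eqref{eq: Shapovalov} vanishes at $d\kappa$ to order exactly $\mathcal P(\nu-n\alpha)$. By the Smith normal form, this order is at least the dimension of the radical, with equality exactly when the first-order form on the radical is non-degenerate. The radical contains a Verma module generated by a highest weight vector $v$ of weight $d\kappa-n\alpha$, and its weight spaces have dimension $\mathcal P(\nu-n\alpha)$. So equality holds for all $\nu$. This proves the first claim, and shows that $\mathsf N_\kappa$ is that Verma module.

Let $\Theta$ be right multiplication by $v$ in the Banach algebra. It is bounded and sends $\bfd_y$ to $yv$ for $y\in\overline U_1$, so it lands in $K_\kappa$. By \eqref{eq: Borel}, the monoid $\Delta\cap TU$ acts on $v$ through $\kappa\alpha^{-n}$. Writing $\delta y=y'b$ with $y'\in\overline U_1$ and $b\in\Delta\cap TU$, we see that $\Theta$ is $\Delta$-equivariant. It maps $\mathsf M_{\kappa\alpha^{-n}}$ bijectively onto $\mathsf N_\kappa$.
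\end{proof}

\section{The overconvergent cohomology and the eigenvariety}
\subsection{Finite slope cohomology}
Let $\Gamma\subset G(\widehat\Z)$ be the group of elements of $\Gamma(N)$ whose $p$-component lies in $I$. Then $X=G(\Q)\backslash\mathbb H_g^\pm\times G(\mathbf A_f)/\Gamma$, where $\mathbb H_g^\pm$ is the union of the Siegel half spaces. Let $\bbT$ be the commutative $\Z_p$-algebra generated by the spherical Hecke operators away from $Np$ and the $[Iu_iI]$, and put $U_p=[IuI]$.

For a $\Delta$-module $W$, the groups $H_?(X,W)$ are computed by bounded Borel--Serre complexes $C_?(W)$ whose terms are finite powers of $W$. The algebra $\bbT$ acts on them up to homotopy. The operator $U_p$ is induced by a chain map $\widetilde U$, given in each degree by a matrix with entries in $\Z[IuI]$ that does not depend on $W$. See \cite[\S2.1]{Han} and \cite[\S3]{Wu}. If $W$ is a Banach $\Delta$-module, then $\widetilde U$ is compact, and $W\mapsto C_?(W)^{\leq h}$ is an exact functor to finite-dimensional complexes.

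An \textit{eigensystem} $\bfx$ is a maximal ideal of $\bbT\otimes L$ of finite codimension that does not contain $U_p$. Its slope is that of $U_p$. A subscript $\bfx$ denotes the generalised eigenspace.

\begin{Lemma}\label{Lem: radius}
\begin{enumerate}
\item Let $W$ be a Banach $\Delta$-module and $h_0\in\R\cup\{\infty\}$. If all slopes of $u$ on $W^{\fs}$ are at least $h_0$, then $C_?(W)^{\leq h}=0$ for all $h<h_0$.
\item A morphism $f:W_1\to W_2$ of Banach $\Delta$-modules which is bijective on finite slope parts induces isomorphisms $C_?(W_1)^{\leq h}\simeq C_?(W_2)^{\leq h}$ for all $h$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For a compact operator $\phi$, the series $\det(1-z\phi)(1-z\phi)^{-1}$ is entire \cite{Ser}. So $\lim\|\phi^n\|^{1/n}$ is the largest absolute value of a non-zero eigenvalue of $\phi$, and is $0$ if there is none. The entries of $\widetilde U^n$ lie in $\Z[Iu^nI]$, and $I$ acts by isometries. Hence $\|\widetilde U^n\|\leq\|u^n\|$, which gives (1).

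In (2), the modules $\ker f$ and $W_2/\overline{f(W_1)}$ have no finite slope part. By (1) and exactness we may assume that $f$ is injective with dense image. The slope projectors are continuous and commute with $f$. So $f$ is injective with dense image on the finite-dimensional slope $\leq h$ parts, hence bijective on them.
\end{proof}

\subsection{Non-degeneracy of the pairing}
Let $W$ carry a contravariant form. As the form is not invariant, an Atkin--Lehner twist is needed to obtain a map of local systems. The twist is implicit in \cite{Wu}; we write it out, following \cite{Bel,BBL}.

Let $w=u_0J\in G(\Q_p)$. For $\gamma\in G(\mathbf A_f)$ put $\gamma^\sharp=\varsigma(\gamma)w\gamma^{-1}w^{-1}$. This agrees with the earlier definition at $p$, and it preserves $\Gamma$. The map $\theta(z,\gamma)=(z,\varsigma(\gamma)^{-1}\gamma w^{-1})$ satisfies $\theta(\xi\delta)=\theta(\xi)(\delta^\sharp)^{-1}$ and descends to a holomorphic automorphism of $X$. Sections of the local system $W$ are functions with $f(\xi k)=k_p^{-1}f(\xi)$ for $k\in\Gamma$. For two sections, $(f_1(\xi),f_2(\theta\xi))$ is therefore $\Gamma$-invariant. We obtain pairings
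\[
[a,b]=\int_X(a\smile\theta^*b)
\]
on $H^t_c\times H^{2d-t}$ and on $H^t\times H_c^{2d-t}$. Since $[a,\iota b]=[\iota a,b]$, they induce a pairing on $H_{\Par}$.

The substitution $\xi\mapsto\xi\delta^{-1}$ shows that the adjoint of $[\Gamma\delta\Gamma]$ is $[\Gamma\delta^\sharp\Gamma]$. We have $u_i^\sharp=u_i$. At a prime not dividing $Np$, a torus element $t$ is Weyl conjugate to $t^\sharp=\varsigma(t)t^{-1}$. So all elements of $\bbT$ are self-adjoint.

\begin{Proposition}\label{Prop: duality}
Let $W$ be a Banach $\Delta$-module with a bounded symmetric contravariant form whose radical has no finite slope part. For every eigensystem $\bfx$, the pairing $H^t_c(X,W)_{\bfx}\times H^{2d-t}(X,W)_{\bfx}\to L$ is perfect, and the pairing on $H_{\Par}(X,W)_{\bfx}$ is non-degenerate.
\end{Proposition}
\begin{proof}
By Lemma \ref{Lem: radius} we may divide by the radical. Let $W^*$ be the algebraic dual, with $(\delta\phi)(a)=\phi(\delta^\sharp a)$. The form gives an injective $\Delta$-map $\Phi:W\to W^*$.

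Fix a degree, in which $C_c(W)$ is $W^m$. Let $\widetilde U^\sharp$ be the transpose of the matrix $\widetilde U$, with $\sharp$ applied to its entries. It is a compact operator on $W^m$, and $\widetilde U$ acts on $(W^*)^m=(W^m)^*$ as its dual. So $(W^*)^m$ has a slope $\leq h$ decomposition for $\widetilde U$, dual to that of $W^m$ for $\widetilde U^\sharp$. As $\Phi$ is injective,
\[
\dim(W^m)^{\widetilde U,\leq h}\leq\dim((W^*)^m)^{\widetilde U,\leq h}=\dim(W^m)^{\widetilde U^\sharp,\leq h}.
\]
Exchanging $\widetilde U$ and $\widetilde U^\sharp$ gives the opposite inequality. Hence $\Phi$ induces $C_c(W)^{\leq h}\simeq C_c(W^*)^{\leq h}$.

Poincar\'e--Lefschetz duality holds for local systems of any rank. Twisted by $\theta$, it gives a $\bbT$-equivariant isomorphism $H^t_c(X,W^*)\simeq H^{2d-t}(X,W)^*$. This proves the first claim. The same argument applies with $H_c$ and $H$ exchanged. A parabolic class orthogonal to $H_{\Par}(X,W)_{\bfx}$ is orthogonal to $H_c(X,W)_{\bfx}$, so it is zero.
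\end{proof}

By the long exact sequence, $\bfx$ is non-critical in weight $\kappa$ if and only if $H_c(X,K_\kappa)_{\bfx}=H(X,K_\kappa)_{\bfx}=0$.

\begin{Theorem}\label{Thm: control}
Let $\kappa$ be an $L$-valued weight, in either characteristic, and let $\bfx$ be an eigensystem.
\begin{enumerate}
\item If $\bfx$ has slope less than $h(\kappa)$, then it is non-critical.
\item The conclusions of Proposition \ref{Prop: duality} hold for $W=Q_\kappa$. If $\bfx$ is non-critical, they hold for $W=D_\kappa$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Part (1) follows from Proposition \ref{Prop: radical} and Lemma \ref{Lem: radius}(1). For (2), the form on $Q_\kappa$ has zero radical, and the form on $D_\kappa$ is its pullback.
\end{proof}

\subsection{The cuspidal eigenvariety}\label{subsec: local}
We recall the local structure of $\calE_0$ from \cite[\S4]{JN} and \cite[\S3.3]{Wu}. Let $\calU\subset\calW$ be a small affinoid with ring $R$ and universal weight $\kappa_{\calU}$, over which the complexes $C_?(D_{\kappa_{\calU}})$ have slope $\leq h$ decompositions. Their slope $\leq h$ parts are bounded complexes of finite projective $R$-modules, and their formation commutes with base change. The corresponding piece of $\calE_0$ is defined by the image of $\bbT\otimes R$ in the endomorphisms of $H_{\Par}(X,D_{\kappa_{\calU}})^{\leq h}$.

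Let $\bfx$ be a point of this piece, of weight $\kappa$. Let $A$ and $B$ be the completed local rings of $\calW$ at $\kappa$ and of $\calE_0$ at $\bfx$. The ring $A$ is regular; let $L$ be its residue field. Over $A$, the Hecke algebra acts on the two complexes, up to homotopy, through a finite $A$-algebra. This is a product of local rings. Let $P_c$ and $P$ be the summands belonging to $\bfx$, represented by bounded complexes of finite free $A$-modules. Then
\[
H^t(P_?\otimes_AL)=H^t_?(X,D_\kappa)_{\bfx},
\]
and $B$ acts faithfully on $M:=\mathrm{image}\big(\iota:H(P_c)\to H(P)\big)$. The cup product of cochains gives a map
\begin{equation}\label{eq: duality}
P\to\Hom_A(P_c,A)[-2d]
\end{equation}
which induces the pairing and commutes with base change. If $\bfx$ is non-critical, then \eqref{eq: duality} is a quasi-isomorphism modulo $\frakm_A$ by Theorem \ref{Thm: control}. By Nakayama's lemma it is then a quasi-isomorphism.

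\subsection{The determinant of the pairing}
Suppose that $L$ has characteristic $0$. For $\alpha\in S(\kappa)$ define
\[
m_\alpha(\bfx)=\sum_t(-1)^{t-d}\dim_LH^t\big(X,D_{\kappa\alpha^{-n_\alpha(\kappa)}}\big)_{\bfx}.
\]
Here $\alpha$ is a character of all of $T(\Q_p)$, so the usual twist of the eigenvalues at $p$ of a companion point is built in.

\begin{Theorem}\label{Thm: determinant}
Assume that $H^t_c(X,D_\kappa)_{\bfx}=H^t(X,D_\kappa)_{\bfx}=0$ for $t\neq d$. Then $H^d(P_c)$ and $H^d(P)$ are free $A$-modules of equal rank, and the determinant of the pairing between them is a unit times
\[
\prod_{\alpha\in S(\kappa)}\big(n_\alpha-n_\alpha(\kappa)\big)^{m_\alpha(\bfx)}.
\]
In particular the $m_\alpha(\bfx)$ are non-negative, and the pairing is perfect if and only if they all vanish.
\end{Theorem}
\begin{proof}
\textit{Step 1: spreading out.} Take for $\calU$ a small polydisc over $L$ centred at $\kappa$, with coordinates given by the derivative of the weight. The $n_\alpha$ are then affine linear functions on $\calU$. Consider the slope $\leq h$ parts of $C_c(D_{\kappa_{\calU}})$, of $C(D_{\kappa_{\calU}})$, and of $C(D_{\kappa_{\calU}\alpha^{-n_\alpha(\kappa)}})$ for $\alpha\in S(\kappa)$. The Hecke algebra acts on their direct sum through a finite $\mathscr O(\calU)$-algebra. After shrinking $\calU$, this algebra has a direct factor whose only point above $\kappa$ is $\bfx$. We replace each complex by the corresponding summand.

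After shrinking again, the first two summands are free modules placed in degree $d$, by the assumption. The Euler characteristics of the others are constant on $\calU$, equal to $(-1)^dm_\alpha(\bfx)$.

By Theorem \ref{Thm: control}, the pairing between the two free modules is perfect at each $\kappa'\in\calU$ with $h(\kappa')>h$. The remaining weights form a finite union of hyperplanes, and we may assume that these all pass through $\kappa$. So the ranks agree, and the determinant is a unit times $\prod_{\alpha\in S(\kappa)}(n_\alpha-n_\alpha(\kappa))^{e_\alpha}$ for some $e_\alpha\geq0$.

Fix $\alpha\in S(\kappa)$ and put $n=n_\alpha(\kappa)$. Choose $\kappa'\in\calU(L)$ satisfying \eqref{eq: general}; this only excludes countably many proper affine subspaces of the hyperplane $n_\alpha=n$. Write $D,K,Q$ for the modules of weight $\kappa'$. Write $H_?(W)$ for the sum of the generalised eigenspaces in $H_?(X,W)$ of the points of our direct factor above $\kappa'$.

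\textit{Step 2: the radical lives in degree $d$.} Let $k^t_?$ and $q^t_?$ be the dimensions of $H^t_?(K)$ and $H^t_?(Q)$. Proposition \ref{Prop: duality} applies to $Q$. By Lemma \ref{Lem: general} it also applies to $K$ with the form $(\cdot,\cdot)'$. Hence $k^t=k_c^{2d-t}$ and $q^t=q_c^{2d-t}$. As $H_?(D)$ lives in degree $d$, we have $q^t_?=k^{t+1}_?$ for $t\neq d-1,d$. For $t<d$ it follows that
\[
k^t=q^{t-1}=q_c^{2d-t+1}=k_c^{2d-t+2}=k^{t-2},
\]
so $k^t=0$. Likewise $k^t_c=0$ for $t<d$, and by duality both vanish for $t>d$. Next, $q^{d-1}=q_c^{d+1}=k_c^{d+2}=0$, and likewise $q_c^{d-1}=0$. We obtain exact sequences
\[
0\to H^d_?(K)\to H^d_?(D)\to H^d_?(Q)\to0.
\]
Thus the two kernels of the pairing at $\kappa'$ are $H^d_c(K)$ and $H^d(K)$. By Lemmas \ref{Lem: general} and \ref{Lem: radius}(2), we have $H^t(K)\simeq H^t(D_{\kappa'\alpha^{-n}})$ for all $t$. So both kernels have dimension $m_\alpha(\bfx)$.

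\textit{Step 3: the order of vanishing.} Restrict to a line through $\kappa'$ transverse to the hyperplane, and let $\tilde\kappa$ be the resulting first-order deformation of $\kappa'$. A class in $H^d_?(D_{\tilde\kappa})$ whose reduction lies in $H^d_?(K)$ maps to zero in $H^d_?(Q)$. It therefore comes from $H^d_?(\widetilde K)$. The pairing of two such classes is $\varepsilon$ times the pairing of their reductions under $(\cdot,\cdot)'$, and this last pairing is perfect. By the Smith normal form, the determinant vanishes along the line to order exactly $\dim H^d(K)$. Hence $e_\alpha=m_\alpha(\bfx)$.
\end{proof}

\section{The ramification locus of the cuspidal eigenvariety}
\subsection{Some commutative algebra}
We need the $L$-ideals of \cite[\S9.1]{Bel} without rank or flatness hypotheses on the modules. Let $A$ be a noetherian ring, $B$ a finite $A$-algebra, and $\mi$ the kernel of the multiplication map $B\otimes_AB\to B$. The Noether different $\frakd$ is the image of $(B\otimes_AB)[\mi]$ in $B$. Its zero locus is the ramification locus \cite[Theorem 2.7]{AB}.

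Let $M,M'$ be finite $B$-modules, and let $\beta:M\times M'\to A$ be $A$-bilinear with $\beta(bm,m')=\beta(m,bm')$ for $b\in B$. Let $\beta_B$ be its base change to $B$. We denote by $\frakL_\beta\subset B$ the ideal generated by the values of $\beta_B$ on $(M\otimes_AB)[\mi]\times(M'\otimes_AB)[\mi]$. Both ideals commute with flat base change in $A$.

\begin{Lemma}\label{Lem: algebra}
\begin{enumerate}
\item We have $\frakL_\beta\subset\frakd$.
\item Suppose that $B$ is free over $A$ and that $\Hom_A(B,A)$ is free over $B$ with basis $\tau$. Write $\beta=\tau\circ\tilde\beta$ with $\tilde\beta:M\times M'\to B$ bilinear over $B$. Then $\frakd$ has a generator $\partial$ such that $\beta_B$ is identified with $\partial\tilde\beta$ under isomorphisms $M\simeq(M\otimes_AB)[\mi]$ and $M'\simeq(M'\otimes_AB)[\mi]$. In particular $\frakL_\beta=\frakd\cdot\tilde\beta(M,M')$.
\item Suppose that $A$ is complete regular local and $B$ is local. If $B$ is unramified over $A$ and $\beta\neq0$, then $B$ is \'etale over $A$.
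\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Let $\sum m_i\otimes b_i$ and $\sum m'_j\otimes c_j$ be killed by $\mi$, and put $z=\sum\beta(m_i,m'_j)b_i\otimes c_j$. For $b\in B$,
\[
(b\otimes1)z=\sum\beta(bm_i,m'_j)\,b_i\otimes c_j=\sum\beta(m_i,bm'_j)\,b_i\otimes c_j=(1\otimes b)z.
\]
So $z$ is killed by $\mi$. Its image in $B$ is the value of $\beta_B$ on the two given elements.

(2) Let $(f_i)$ and $(f_i')$ be $A$-bases of $B$ that are dual for $\tau$. We have $(M\otimes_AB)[\mi]=\Hom_B(\Hom_A(B,A),M)$. Hence $m\mapsto\sum f_im\otimes f'_i$ is an isomorphism from $M$ onto this module. The case $M=B$ shows that $\partial=\sum f_if'_i$ generates $\frakd$. Since $\sum_j\tau(bf_j)f'_j=b$ for $b\in B$, the value of $\beta_B$ on the images of $m$ and $m'$ is
\[
\sum_{i,j}\tau\big(f_if_j\tilde\beta(m,m')\big)f'_if'_j=\partial\,\tilde\beta(m,m').
\]

(3) The ring $B$ is a quotient of a finite \'etale local $A$-algebra $A'$, which is a domain. The kernel of $A\to B$ kills $\beta$, so it is zero. Thus $\dim B=\dim A'$, and $B=A'$.
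\end{proof}

\subsection{The ramification locus at non-critical points}
We return to the notation of \S\ref{subsec: local}. Let $M^{\sat}$ be the saturation of the image of $M$ in $H(P)/\text{torsion}$. It is a Hecke stable submodule of $M\otimes_A\mathrm{Frac}(A)$, hence a $B$-module. The kernel of $\iota$ is orthogonal to $M$, hence to $M^{\sat}$. So we have two pairings
\[
\beta:M\times M\to A,\qquad\beta^{\sat}:M\times M^{\sat}\to A.
\]

\begin{Definition}\label{Def: ideals}
The \textbf{adjoint $L$-ideal} of \cite[\S4.2]{Wu} is $\Ladj_{\bfx}=\frakL_\beta$. The \textbf{divisorial adjoint $L$-ideal} is
\[
\Ldiv_{\bfx}=\{b\in B: b\in(\frakL_{\beta^{\sat}})_{\frakp}\text{ for all primes }\frakp\subset A\text{ of height at most }1\}.
\]
We say that one of these ideals \textbf{vanishes at} $\bfx$ if it is not equal to $B$.
\end{Definition}

\begin{Remark}
The same definitions can be made over the affinoid pieces of $\calE_0$. They commute with flat maps of regular base rings, because such maps have Cohen--Macaulay fibres and so preserve the heights of associated primes. The two ideals are therefore the completed stalks of coherent ideal sheaves on all of $\calE_0$.

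If $M$ is free over $A$ and $\beta$ is perfect, then $M^{\sat}=M$. If in addition $B$ is flat over $A$ and $\Ladj_{\bfx}$ is generated by a non-zero-divisor, then $\Ldiv_{\bfx}=\Ladj_{\bfx}$. So $\Ldiv$ extends the adjoint $p$-adic $L$-function from the situation envisaged in \cite{Wu}.
\end{Remark}

\begin{Theorem}\label{Thm: ramification}
Let $\bfx\in\calE_0^{\mathrm{fl}}$ be non-critical.
\begin{enumerate}
\item If $\bfx$ is smooth, then $\Ldiv_{\bfx}=\frakd=\Fitt_0(\Omega^1_{B/A})$, and this ideal is principal. A generator $L^{\mathrm{adj}}$ satisfies
\[
\ord_{\bfx}L^{\mathrm{adj}}=e(\bfx):=\sup\{e:\Fitt_0(\Omega^1_{B/A})\subset\frakm_B^e\}.
\]
\item Whether or not $\bfx$ is smooth, $\Ldiv$ vanishes at $\bfx$ if and only if $\wt$ is ramified at $\bfx$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $\frakp\subset A$ have height at most $1$. We first show that $\beta^{\sat}$ induces an isomorphism
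\begin{equation}\label{eq: codim one}
M^{\sat}_{\frakp}\simeq\Hom_{A_{\frakp}}(M_{\frakp},A_{\frakp}).
\end{equation}
The map \eqref{eq: duality} is a quasi-isomorphism, and $A_{\frakp}$ is a field or a discrete valuation ring. By universal coefficients, $H(P)_{\frakp}/\text{torsion}\simeq\Hom(H(P_c)_{\frakp},A_{\frakp})$. The right side of \eqref{eq: codim one} is the submodule of functionals that kill $\ker\iota$. It is saturated, it contains the image of $M_{\frakp}$, and it has the same rank as $M_{\frakp}$. So it is $M^{\sat}_{\frakp}$.

(1) Here $B$ is regular and finite flat over the regular ring $A$. It is thus a relative complete intersection. So Lemma \ref{Lem: algebra}(2) applies, and $\frakd=\Fitt_0(\Omega^1_{B/A})$ by Tate's theorem (see \cite[\S10]{Kunz} or \cite[\S9.1]{Bel}). By \eqref{eq: codim one}, the form $\tilde\beta^{\sat}$ identifies $M^{\sat}_{\frakp}$ with $\Hom_{B_{\frakp}}(M_{\frakp},B_{\frakp})$. The ring $B_{\frakp}$ is a principal ideal domain and $M_{\frakp}$ is a faithful finite module over it, so $M_{\frakp}$ has a non-zero free summand. Hence $\tilde\beta^{\sat}$ takes the value $1$ over $B_{\frakp}$, and $(\frakL_{\beta^{\sat}})_{\frakp}=\partial B_{\frakp}$. As $B$ is normal, we conclude that $\Ldiv_{\bfx}=\partial B$.

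(2) If $\wt$ is unramified at the flat point $\bfx$, then $B$ is \'etale over $A$. It is then regular, and (1) gives $\Ldiv_{\bfx}=B$. Conversely, suppose $\Ldiv_{\bfx}=B$. By Lemma \ref{Lem: algebra}(1), the algebra $B_{\frakp}$ is \'etale over $A_{\frakp}$ for all $\frakp$ of height at most $1$. So the discriminant of the finite free $A$-algebra $B$ lies in no such prime. By Krull's principal ideal theorem it is a unit, and $B$ is \'etale.
\end{proof}

\subsection{Points of arbitrary slope}
At critical points the pairing can have zeros that do not come from ramification. Theorem \ref{Thm: determinant} measures them.

\begin{Corollary}\label{Cor: critical}
In the situation of Theorem \ref{Thm: determinant}, suppose also that $\bfx$ is smooth and that $H_c^d(X,D_\kappa)_{\bfx}\to H^d(X,D_\kappa)_{\bfx}$ is bijective. Then $M$ is free over $B$, say of rank $m$. The Gram determinant of $\beta_B$ on $(M\otimes_AB)[\mi]$ is $\partial^m\vartheta$, where $\partial$ generates the different and, up to a unit,
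\[
\mathrm{Norm}_{B/A}(\vartheta)=\prod_{\alpha\in S(\kappa)}\big(n_\alpha-n_\alpha(\kappa)\big)^{m_\alpha(\bfx)}.
\]
So this determinant vanishes at $\bfx$ if and only if $\wt$ is ramified at $\bfx$ or some $m_\alpha(\bfx)$ is positive.
\end{Corollary}
\begin{proof}
Here $M=H^d(P_c)=H^d(P)$ is free over $A$. So $\dim B=\dim A$, and by the Auslander--Buchsbaum formula $B$ is free over $A$ and $M$ is free over $B$. Apply Lemma \ref{Lem: algebra}(2) and put $\vartheta=\det\tilde\beta$. The norm of $\vartheta$ is the determinant over $A$ of the map $M\to\Hom_B(M,B)\simeq\Hom_A(M,A)$, which is given by Theorem \ref{Thm: determinant}.
\end{proof}

We now determine the zero locus of the ideal $\Ladj$ itself. A point $\bfx$ is \textit{classical} if its weight $k$ is dominant algebraic and $H_{\Par}(X,V_k)_{\bfx}\neq0$.

\begin{Theorem}\label{Thm: pointwise}
Let $\bfx$ be any point of $\calE_0$, of weight $\kappa$. If $\Ladj$ does not vanish at $\bfx$, then $\wt$ is \'etale at $\bfx$ and $H_{\Par}(X,Q_\kappa)_{\bfx}\neq0$. The converse holds provided that
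\begin{equation}\label{eq: V}
H^t_c(X,D_\kappa)_{\bfx}=H^t_c(X,K_\kappa)_{\bfx}=0\quad\text{for all }t>d.
\end{equation}
If \eqref{eq: V} holds and $H_{\Par}(X,Q_\kappa)_{\bfx}\neq0$, for instance if $\bfx$ is classical, then $\Ladj$ vanishes at $\bfx$ if and only if $\wt$ is ramified at $\bfx$.
\end{Theorem}
\begin{proof}
The reduction $\bar\beta$ of $\beta$ modulo $\frakm_A$ is the pullback of the pairing on $H_{\Par}(X,Q_\kappa)_{\bfx}$ under the specialisation map from $M$. If $\Ladj_{\bfx}=B$, then $\bar\beta\neq0$, so this space is non-zero. Moreover $B$ is \'etale, by Lemma \ref{Lem: algebra}(1) and (3).

Now assume \eqref{eq: V} and $H_{\Par}(X,Q_\kappa)_{\bfx}\neq0$. Then $H^t_c(X,Q_\kappa)_{\bfx}=0$ for $t>d$. The pairing on $H_{\Par}(X,Q_\kappa)_{\bfx}$ is non-degenerate by Theorem \ref{Thm: control}, so this space lies in degree $d$. A minimal representative of $P_c$ has no terms in degree greater than $d$. Together with \eqref{eq: V}, this shows that both maps
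\[
H^d(P_c)\to H^d_c(X,D_\kappa)_{\bfx}\to H^d_c(X,Q_\kappa)_{\bfx}
\]
are surjective. So $M$ surjects onto $H_{\Par}(X,Q_\kappa)_{\bfx}$, and $\bar\beta\neq0$.

Suppose further that $\wt$ is unramified at $\bfx$. Then $B$ is \'etale by Lemma \ref{Lem: algebra}(3). Since $\bar\beta\neq0$, the values of $\tilde\beta$ do not all lie in $\frakm_AB=\frakm_B$. Lemma \ref{Lem: algebra}(2) gives $\Ladj_{\bfx}=B$.
\end{proof}

Let $\ell\nmid2Np$ be a prime. A mod $p$ system of spherical Hecke eigenvalues at $\ell$ is \textit{generic} if no root of the dual group takes the value $\ell$ on its Satake parameter. The eigenvalues of $\bfx$ at $\ell$ are integral, and we call $\bfx$ \textit{residually generic} if their reduction is generic for some such $\ell$. We use the following case of the main theorem of Yang and Zhu \cite{YZ}:
\begin{quote}
\itshape If $p>2g$, then a generic system does not occur in $H^t_c(X',\overline{\F}_p)$ for $t>d$, for any Siegel variety $X'$ of genus $g$ whose level is neat and hyperspecial at $\ell$.
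\end{quote}

\begin{Proposition}\label{Prop: generic}
If $p>2g$ and $\bfx$ is residually generic, then \eqref{eq: V} holds.
\end{Proposition}
\begin{proof}
Let $\frakm$ be the generic maximal ideal of the Hecke algebra at $\ell$ attached to $\bfx$, and let $t>d$. The pro-$p$ Sylow subgroup $I'$ of $I$ is normal, so every irreducible smooth $\F_p[I]$-module is a summand of $\F_p[I/I']$. The theorem just quoted, at level $I'$, shows that $H^t_c(X,W_0)_{\frakm}=0$ for irreducible $W_0$. By d\'evissage and filtered colimits the same holds for every smooth $\F_p[I]$-module $W_0$.

Let $W$ be $D_\kappa$ or $K_\kappa$, let $W^\circ$ be its unit ball, and let $\varpi$ be a uniformiser of $L$. The projection from cocycles to the finite-dimensional space $H^t_c(X,W)_{\bfx}$ is continuous. So the image $\Lambda$ of $H^t_c(X,W^\circ)$ in this space is a lattice. The Hecke module $\Lambda/\varpi$ is supported at $\frakm$. It is a quotient of $H^t_c(X,W^\circ)/\varpi$, which embeds in $H^t_c(X,W^\circ/\varpi)$. As $W^\circ/\varpi$ is smooth, we get $\Lambda=0$.
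\end{proof}

\subsection{Good points}
By \cite[Definition 4.2.1]{Wu}, a good point has a neighbourhood which is flat over $\calW$ and \'etale away from that point, and on which the sheaf $\mathscr H$ of total parabolic cohomology is free of rank one. We finish by answering the second part of Question \ref{Q}.

\begin{Theorem}\label{Thm: no good}
The eigenvariety $\calE_0$ has no good point.
\end{Theorem}
\begin{proof}
We first show that, for a regular dominant weight $k$, every generalised Hecke eigenspace in $H_{\Par}(X,V_k\otimes\CC)$ has even dimension. In regular weight, the only unitary representations with non-zero relative Lie algebra cohomology are discrete series, and parabolic cohomology equals cuspidal cohomology (see \cite[\S\S4--5]{LS}). Hence
\[
H_{\Par}(X,V_k\otimes\CC)=\bigoplus_\pi m(\pi)\,H^d\big(\mathfrak g,\R_{>0}U(g);\pi_\infty\otimes V_k\big)\otimes\pi_f^\Gamma,
\]
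with $\bbT$ acting on the last factor. An element of negative similitude changes the Harish-Chandra parameter of a discrete series of $\mathrm{Sp}_{2g}(\R)$ to its negative. The coordinates of the parameter have distinct non-zero absolute values, so its negative is not one of its permutations. Therefore each $\pi_\infty$ above restricts to $\mathrm{Sp}_{2g}(\R)$ as a sum of two discrete series. Each of them has one-dimensional cohomology \cite[II.5]{BW}. So the middle factor has dimension $2$, as required.

Suppose that a good point exists. Near it there are points of characteristic $0$ where $\wt$ is \'etale and $\mathscr H$ is invertible. Let $\calC$ be the irreducible component of the rigid space $\calE_0^{p\neq0}$ through one of them. It has dimension $g$, and these two conditions define a non-empty Zariski open subset $\calC'\subset\calC$.

The space $\calC$ is finite over the Fredholm hypersurface of $U_p$, so it maps onto one of its irreducible components. Such a component is itself a Fredholm hypersurface \cite[\S4]{Con}. Hence $\wt(\calC)$ is Zariski open in a component of $\calW^{p\neq0}$, and it contains a weight in $\Z^g$. For a small ball $\calU$ around this weight and a suitable $h$, the slope $\leq h$ part of $\calC$ over $\calU$ is finite and surjective over $\calU$.

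The regular dominant weights $k\in\calU$ with $h(k)>h$ are Zariski dense in $\calU$. Choose one which avoids the following two proper closed subsets. The first is the image of the slope $\leq h$ part of $\calC\smallsetminus\calC'$. The second is the locus where one of the modules $H_c(X,D_{\kappa_{\calU}})^{\leq h}$, $H(X,D_{\kappa_{\calU}})^{\leq h}$, $\mathrm{coker}\,\iota$ is not locally free. Then parabolic cohomology commutes with specialisation at $k$. Let $\boldsymbol y\in\calC'$ be a point of slope $\leq h$ above $k$. By Theorem \ref{Thm: control} and Remark \ref{Rem: algebraic},
\[
H_{\Par}(X,V_k)_{\boldsymbol y}\simeq H_{\Par}(X,D_k)_{\boldsymbol y}\simeq\mathscr H_{\boldsymbol y}/\frakm_k\mathscr H_{\boldsymbol y}.
\]
The right side has dimension one over the residue field of $\boldsymbol y$. This contradicts the first paragraph.
\end{proof}

\end{document}
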